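\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\cala{{\mathcal A}}
\def\calf{{\mathcal F}}
\def\cals{{\mathcal S}}
\def\gt{{\mathfrak t}}
\def\gz{{\mathfrak z}}
\def\lra{\longrightarrow}
\DeclareMathOperator{\Scal}{Scal}

\begin{document}

\title[CSC Sasaki Metrics over Admissible Bundles]{A Short Existence Proof for
Constant Scalar Curvature Sasaki Metrics over Admissible Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Boyer, Huang, Legendre and
T{\o}nnesen-Friedman \cite{BHLT}: if the base of an admissible projective bundle
is a local product of nonnegative constant scalar curvature (CSC) K\"ahler
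metrics, then every rational admissible class yields a Sasaki-Reeb cone
containing a CSC ray. After a fractional linear change of the moment coordinate,
the intermediate value theorem selects the Reeb vector field, and convexity shows
that the resulting metric is positive. The proof needs no existence theorem for
weighted extremal metrics, no Einstein-Hilbert functional and no asymptotic
analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polarized manifold with nonzero Futaki invariant has no constant scalar
curvature K\"ahler (CSCK) metric in the class of the polarization. Its
Boothby-Wang circle bundle may nevertheless carry a constant scalar curvature
Sasaki (CSCS) metric, because the Reeb vector field is free to move in the
Sasaki-Reeb cone. The main result of Boyer, Huang, Legendre and
T{\o}nnesen-Friedman \cite[Theorems 1.2 and 3.1]{BHLT} says that this happens for
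a large class of the admissible projective bundles of \cite{ACGT}. The purpose of
this paper is to prove it in a simpler way.

\begin{theorem}[\cite{BHLT}; see Theorem \ref{main}]\label{intro}
Let $N$ be a compact local product of nonnegative CSCK metrics, let
$N^{ad}=\bbp(E_0\oplus E_\infty)\lra N$ be admissible, and let $(Y,\widehat J)$
be the complex cone defined by an admissible Hodge class on $N^{ad}$. Then some
element of the Sasaki-Reeb cone of the natural $2$-torus $T$ acting on $Y$ has a
$T$-invariant radial K\"ahler potential whose Sasaki metric is CSC.
\end{theorem}

Earlier results of this kind were obtained by Mabuchi and Nakagawa \cite{MaNa} for
Sasaki-Einstein metrics, and by Boyer and T{\o}nnesen-Friedman for joins
\cite{BoTo16} and for bundles over $\bbc\bbp^1\times\bbc\bbp^1$ \cite{BoTo21}. The
theorem has since been applied in \cite{BoTo23,BoTo26}.

The only proof of the general case that we know of is the one in \cite{BHLT}. It
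concerns a family of Reeb vector fields $K_c$, $-1<c<1$, and has two parts. First,
every $K_c$ is shown to be extremal. This uses the correspondence of \cite{ApCa}
and the existence theorem for weighted extremal metrics
\cite[Theorem 3.1]{ApMaTF}, which is proved by adapting the root counting argument
of Hwang \cite{Hwa} and Guan \cite{Gua}. Second, the Einstein-Hilbert functional is
shown to be proper in $c$. This uses either the localization results of \cite{BHL}
or the asymptotics of two integrals as $c\to\pm1$, with cases according to the
ranks of $E_0$ and $E_\infty$.

We use the same family $K_c$, but neither of these two parts. We replace the
moment map $\gz$ by $y=(\gz+c)/(1+c\gz)$ and make two observations.

\begin{itemize}
\item In the variable $y$, the formula for the scalar curvature of a reference
metric still makes sense at $c=\pm1$. There it is an \emph{affine} function,
decreasing for $c=1$ and increasing for $c=-1$. Hence the obstruction to solving
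the CSC equation changes sign. No integral has to be evaluated or estimated.
\item In the variable $y$, the CSC equation says that the second derivative of the
unknown has the sign of a \emph{convex} function. This forces the solution to be
positive.
\end{itemize}

All ranks of $E_0$ and $E_\infty$ are treated at once.

Several of the ingredients have a history. That a change of Reeb vector field acts
projectively on moment coordinates is explained by Apostolov and Calderbank
\cite[Section 4]{ApCa}; see also \cite{Leg}. Locating a CSC ray by a change of sign
is the method used for joins in \cite{BoTo16}. Deducing positivity from the signs
of a second derivative is the idea of Hwang and Guan; here convexity takes the
place of their count of roots.

Section \ref{review} recalls the setting and the standard formulas, all of which
also underlie \cite{BHLT}. The proof is in Section \ref{proofsect}.

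\section{Sasaki geometry over admissible manifolds}\label{review}

\subsection{Brief review of the Sasaki-Reeb cone}\label{cone}

Let $X$ be a compact complex manifold of dimension $m$ with a K\"ahler class
$\Omega$ that is a positive multiple of $c_1(L)$ for a line bundle $L$. The complex
cone $(Y,\widehat J)$ is $L^*$ minus its zero section. Given a holomorphic
Hamiltonian circle action on $X$, let $T$ be the $2$-torus generated by a lift of
this action and the fiber rotations, and let $\gt$ be its Lie algebra.

An invariant K\"ahler metric $(g,\omega)$ in $\Omega$ comes from an invariant
Hermitian metric on $L^*$. The unit circle bundle $M\subset Y$ is the Boothby-Wang
Sasaki manifold. Constant rescalings of its contact form $\eta$ do not affect the
CSC condition, so we normalize $d\eta=\omega$. For $\xi\in\gt$ the function
$f=\eta(\xi)$ is a Killing potential on $X$, and the \emph{Sasaki-Reeb cone}
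$\gt^+$ consists of those $\xi$ with $f>0$. For such $\xi$, the contact form
$\eta/f$ and the CR structure of $M$ define a Sasaki structure with Reeb vector
field $\xi$. The transformation law of the Tanaka-Webster scalar curvature (see
\cite[Lemma 3 and its proof]{ApCa}) gives its transverse scalar curvature as
\begin{equation}\label{TW}
\Scal^T=f\Scal(g)-2(m+1)\Delta_gf-(m+1)(m+2)\frac{|df|_g^2}{f}.
\end{equation}
The Sasaki metric is CSC exactly when $\Scal^T$ is constant.

We recall why the choice of $g$ in $\Omega$ matters only \emph{up to isotopy}
\cite{HeSu,ApCaLe}. Write $\eta=d^c\log r$, where $r$ is a power of the fiber norm.
The derivative of $\log r$ along $-\widehat J\xi$ is $f$, which lies between two
positive constants. So each orbit of $-\widehat J\xi$ crosses $M$ exactly once, and
transversally. The function $r_\xi$ defined by $r_\xi|_M=1$ and
$\mathcal L_{-\widehat J\xi}\,r_\xi=r_\xi$ is the $T$-invariant radial K\"ahler
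potential of the new structure, and $d^c\log r_\xi$ restricts to $\eta/f$. A
different $g$ changes $\log r_\xi$ by a function $\varphi$ invariant under $T$ and
$\widehat J\xi$. If the two circle bundles are identified along the orbits, the
contact form therefore changes by $d^c\varphi$ with $\varphi$ basic, and this is
what isotopy means.

\subsection{Admissible K\"ahler metrics}\label{adm}

The following setting is that of \cite[Section 1]{ACGT}.

\begin{definition}
A compact K\"ahler manifold $N$ is a {\bf local product of CSCK metrics} if it is
covered by a finite product of simply connected CSCK manifolds
$(N_a,\pm g_a,\pm\omega_a)$, $a\in\cala$, of complex dimensions $d_a\geq1$, and the
forms $\omega_a$ descend to $N$. The metrics are {\bf nonnegative} if
$\Scal(\pm g_a)\geq0$ for all $a$. A bundle
$N^{ad}=\bbp(E_0\oplus E_\infty)\lra N$ is {\bf admissible} if $E_0,E_\infty$ are
projectively flat Hermitian holomorphic bundles of ranks $d_0+1,d_\infty+1$ with
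\[
\frac{c_1(E_\infty)}{d_\infty+1}-\frac{c_1(E_0)}{d_0+1}
=\sum_{a\in\cala}\frac{[\omega_a]}{2\pi}.
\]
\end{definition}

Put $\hat\cala=\cala\cup\{0,\infty\}$, allowing $d_0$ and $d_\infty$ to be zero.
The complex dimension of $N^{ad}$ is $m=1+\sum_{a\in\hat\cala}d_a$. Let $g_0$ and
$-g_\infty$ be the Fubini-Study metrics on $\bbc\bbp^{d_0}$ and
$\bbc\bbp^{d_\infty}$ with scalar curvatures $2d_0(d_0+1)$ and
$2d_\infty(d_\infty+1)$, and set $x_0=1$, $x_\infty=-1$.

Up to scale, an {\bf admissible K\"ahler class} $\Omega$ is given by numbers $x_a$,
$a\in\cala$, with $0<|x_a|<1$ and $g_a/x_a$ positive definite. It is
{\bf rational} if it has a positive multiple that is integral. By
\cite[Sections 1.3 and 1.4]{ACGT}, every smooth function $\Theta$ on $[-1,1]$ with
\begin{equation}\label{profile}
\text{(i)}\ \ \Theta(\pm1)=0,\ \ \Theta'(\pm1)=\mp2,
\qquad
\text{(ii)}\ \ \Theta>0\ \text{ on }(-1,1)
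\end{equation}
defines a K\"ahler metric $g$ in $\Omega$ that is invariant under the fiberwise
circle action. Its moment map $\gz$ has image $[-1,1]$, and on the dense set where
$|\gz|<1$,
\[
g=\sum_{a\in\hat\cala}\frac{1+x_a\gz}{x_a}\,g_a
+\frac{d\gz^2}{\Theta(\gz)}+\Theta(\gz)\theta^2,
\]
with $\theta$ a connection form. We call $\Theta$ a \emph{profile}. The simplest
one is $1-\gz^2$. Set
\[
p(\gz)=\prod_{a\in\hat\cala}(1+x_a\gz)^{d_a},\qquad k_a=|x_a|\Scal(\pm g_a),
\]
so that $k_0=2d_0(d_0+1)$ and $k_\infty=2d_\infty(d_\infty+1)$. The standard local
formulas for $g$ (see \cite[Section 2.2]{ApMaTF}) are
\begin{equation}\label{local}
\Scal(g)=\sum_{a\in\hat\cala}\frac{k_a}{1+x_a\gz}-\frac{(p\Theta)''}{p},
\quad \Delta_g\gz=-\frac{(p\Theta)'}{p},
\quad |d\gz|_g^2=\Theta.
\end{equation}

For rational $\Omega$ and $-1<c<1$, let $K_c\in\gt^+$ be defined by
$\eta(K_c)=1+c\gz$. This vector field does not depend on the profile. Indeed, it is
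the unique lift of $c$ times the generator of the circle action that equals $1+c$
times the Boothby-Wang Reeb vector field above the fixed set $\gz=1$.

\section{Existence of CSC Sasaki metrics}

\subsection{A CSC ray in the Sasaki-Reeb cone}\label{proofsect}

By Section \ref{cone}, Theorem \ref{intro} follows from its Sasaki version.

\begin{theorem}\label{main}
Let $N$ be a compact local product of nonnegative CSCK metrics, let $\Omega$ be a
rational admissible K\"ahler class on an admissible bundle
$N^{ad}=\bbp(E_0\oplus E_\infty)\lra N$, and let $(M,\cals)$ be the Boothby-Wang
Sasaki manifold of an integral multiple of $\Omega$. Then there are $c\in(-1,1)$
and a profile $\Theta$ for which the Sasaki structure with Reeb vector field $K_c$
is CSC. In particular, up to isotopy, the Sasaki-Reeb cone of $(M,\cals)$ contains
a CSC ray, which may be irregular.
\end{theorem}

\begin{proof}
\emph{Step 1: a change of variable.} Let $|c|<1$ and $f=1+c\gz$. Substituting
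\eqref{local} into \eqref{TW} and collecting terms by the Leibniz rule, as in
\cite[Section 2.3]{ApMaTF}, we get
\begin{equation}\label{scalz}
\Scal^T=\sum_{a\in\hat\cala}\frac{k_af}{1+x_a\gz}
-\frac{f^{m+2}}{p}\,\frac{d^2}{d\gz^2}\Big(\frac{p\,\Theta}{f^{m+1}}\Big).
\end{equation}
The map $\gz\mapsto y=(\gz+c)/f$ is an increasing diffeomorphism of $[-1,1]$. It
satisfies $1-cy=(1-c^2)/f$ and $y-c=(1-c^2)\gz/f$. Therefore
\begin{equation}\label{ell}
\ell_a(y):=1-cy+x_a(y-c)=(1-c^2)\,\frac{1+x_a\gz}{f}.
\end{equation}
In particular $\ell_0=(1-c)(1+y)$ and $\ell_\infty=(1+c)(1-y)$. Define
$\Psi(y)=(1-c^2)^2\,\Theta(\gz)/f^3$ and
\begin{align}
P_c(y)&=(1+y)^{d_0}(1-y)^{d_\infty}\prod_{a\in\cala}\ell_a(y)^{d_a},\label{P}\\
\sigma_c(y)&=\frac{(1+c)k_0}{1+y}+\frac{(1-c)k_\infty}{1-y}
+(1-c^2)\sum_{a\in\cala}\frac{k_a}{\ell_a(y)}.\label{sigma}
\end{align}
By \eqref{ell}, the sum in \eqref{scalz} equals $\sigma_c$, and $p$ is a constant
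multiple of $f^{m-1}P_c$. So the term subtracted in \eqref{scalz} is
\[
\frac{f^3}{(1-c^2)^2P_c}\,\frac{d^2}{d\gz^2}\big(fP_c\Psi\big).
\]
Since $dy/d\gz=(1-c^2)/f^2$, any smooth function $h$ satisfies
$\frac{d^2}{d\gz^2}\big(f\,h(y)\big)=(1-c^2)^2f^{-3}h''(y)$. Thus, with primes
denoting derivatives in $y$,
\begin{equation}\label{scaly}
\Scal^T=\sigma_c-\frac{(P_c\Psi)''}{P_c}.
\end{equation}
By \eqref{ell} for $a=0,\infty$, the profile $1-\gz^2$ corresponds to
$\Psi=(1-y^2)(1-cy)$. For this profile $\Scal^T$ is therefore
\begin{equation}\label{R}
R_c(y):=\sigma_c-\frac{\big((1-y^2)(1-cy)P_c\big)''}{P_c}.
\end{equation}

\smallskip
\emph{Step 2: the choice of $c$.} For $a\in\cala$, the polynomial $\ell_a$ becomes
$(1\mp x_a)(1\mp y)$ at $c=\pm1$. So \eqref{P}, \eqref{sigma} and \eqref{R} define
functions of $y\in(-1,1)$, with $P_c>0$, for every $c$ in the \emph{closed}
interval $[-1,1]$. Both $P_c$ and $R_cP_c$ are polynomials in $(c,y)$, because
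$k_a=0$ whenever $d_a=0$. Let $b_c\in(-1,1)$ be the barycenter of the measure
$P_c\,dy$ on $[-1,1]$. Then
\[
\calf(c):=\int_{-1}^1(y-b_c)\,R_c\,P_c\,dy
\]
is continuous on $[-1,1]$.

Take $c=1$, and put $\alpha=d_0+1$, $\beta=m+1-d_0$. Then $P_1$ is a constant
multiple of $(1+y)^{\alpha-1}(1-y)^{\beta-2}$, and
\begin{align*}
R_1&=\frac{4\alpha(\alpha-1)}{1+y}
-\frac{\big((1+y)^{\alpha}(1-y)^{\beta}\big)''}{(1+y)^{\alpha-1}(1-y)^{\beta-2}}\\
&=\alpha(\alpha-1)(3-y)+2\alpha\beta(1-y)-\beta(\beta-1)(1+y),
\end{align*}
where we used $4-(1-y)^2=(1+y)(3-y)$. This function is strictly decreasing, so
\[
\calf(1)=\int_{-1}^1(y-b_1)\big(R_1(y)-R_1(b_1)\big)P_1\,dy<0.
\]
Formulas \eqref{P}, \eqref{sigma} and \eqref{R} are unchanged if we reverse the
signs of $c$, $y$ and the $x_a$, $a\in\cala$, and exchange $d_0$ with $d_\infty$.
Hence $R_{-1}$ is strictly increasing and $\calf(-1)>0$. We may therefore fix
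$c\in(-1,1)$ with $\calf(c)=0$.

\smallskip
\emph{Step 3: the solution.} Let $\kappa$ be the mean of $R_c$ with respect to
$P_c\,dy$, and put
\[
H(y)=\int_{-1}^y(y-t)\big(R_c(t)-\kappa\big)P_c(t)\,dt,
\qquad \Psi=(1-y^2)(1-cy)+\frac{H}{P_c}.
\]
Then $H''=(R_c-\kappa)P_c$, so for this $\Psi$ the right hand side of \eqref{scaly}
is the constant $\kappa$. It remains to show that the corresponding function
\[
\Theta(\gz)=1-\gz^2+\frac{f^3}{(1-c^2)^2}\,\frac{H(y)}{P_c(y)}
\]
is a profile.

By the choice of $\kappa$ and $c$, the function $R_c-\kappa$ is orthogonal in
$L^2(P_c\,dy)$ to $1$ and to $y-b_c$, hence to all affine functions. So the
polynomials $H$ and $H'$ vanish at $y=1$ as well as at $y=-1$. Moreover $R_c$ is
bounded, being the transverse scalar curvature of a compact Sasaki manifold. Thus
at each endpoint $H''$ vanishes to at least the order of $P_c$, and $H$ to at least
two orders more. It follows that $H/P_c$ is smooth on $[-1,1]$ and vanishes at
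$\pm1$ together with its derivative. So $\Theta$ is smooth and satisfies
\eqref{profile}(i).

\smallskip
\emph{Step 4: positivity.} By \eqref{profile}(i), the function $F=P_c\Psi$ vanishes
at $\pm1$ and is positive at nearby interior points. It satisfies
\begin{equation}\label{ode}
F''=(\sigma_c-\kappa)P_c .
\end{equation}
Suppose that $F\leq0$ somewhere in $(-1,1)$. Then, from left to right, $F$ rises,
falls, rises and falls. By the mean value theorem $F'$ takes the signs $+,-,+,-$ in
this order, and so $F''$ takes the signs $-,+,-$ in this order, at interior points.
By \eqref{ode}, the set $\{y\in(-1,1):\sigma_c(y)<\kappa\}$ is then not an
interval. But all $k_a\geq0$, so \eqref{sigma} expresses $\sigma_c$ as a
nonnegative combination of reciprocals of positive affine functions. Hence
$\sigma_c$ is convex, a contradiction. Thus $F>0$ on $(-1,1)$, which is
\eqref{profile}(ii).
\end{proof}

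\begin{remark}
Since $F''<0$ somewhere and $\sigma_c\geq0$, Equation \eqref{ode} also shows that
the transverse scalar curvature $\kappa$ is positive.
\end{remark}

\begin{remark}
Nonnegativity was used only to know that $\{\sigma_c<\kappa\}$ is an interval. If
$\cala=\{1\}$, this holds whatever the sign of $k_1$. Indeed
$\ell_1(\sigma_c-\kappa)$ differs by an affine function from the convex function
\[
\frac{(1+c)k_0\,\ell_1(-1)}{1+y}+\frac{(1-c)k_\infty\,\ell_1(1)}{1-y}.
\]
So for a single CSCK factor, Theorem \ref{main} needs no sign condition. For
$d_0=d_\infty=0$ compare the result on joins in \cite{BoTo16}.
\end{remark}

\begin{example}
Let $N^{ad}$ be the first Hirzebruch surface with its anticanonical polarization.
Here $d_0=d_\infty=0$, $d_1=1$, $x_1=1/2$ and $k_1=2$. The integrals over $[-1,1]$
of $P_c$, $yP_c$, $R_cP_c$ and $yR_cP_c$ are respectively
\[
2-c,\qquad \tfrac13(1-2c),\qquad 8-4c,\qquad 2-8c+2c^2.
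\]
Hence $\calf(c)=\frac23(3c^2-8c+1)$, whose only zero in $(-1,1)$ is
$c=(4-\sqrt{13})/3$. This is the irregular ray of the Sasaki-Einstein manifold
$Y^{2,1}$ of \cite{GMSW}.
\end{example}

\subsection{Relation with the Sasaki-Futaki invariant}

Although the proof does not use it, $\calf$ has a familiar meaning. For $|c|<1$,
the function $y=(\gz+c)/f$ is the value of the contact form $\eta/f$ on an element
of $\gt$. The volume form of $\eta/f$ pushes forward to a constant multiple of
$f^{-m-1}p\,d\gz$, that is, of $P_c\,dy$. So $\calf(c)$ is a positive multiple of
the Sasaki-Futaki invariant of $K_c$ evaluated on that element, and its zeros are
the critical points of the Einstein-Hilbert functional found in \cite{BHLT}. That
functional blows up at the boundary of the Sasaki-Reeb cone, whereas $\calf$
extends continuously to it.

The argument of \cite{BHLT} passes through the fact that \emph{every} $K_c$ is
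extremal. Theorem \ref{main} does not require this fact, and we have not reproved
it. Choosing $c$ first leaves only the CSC equation to solve, and this is why
convexity suffices in Step 4.

\end{document}
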